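# Hybrid Arrays: Why Does the Bandwidth–Aperture Product Give the Number of RF Chains?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Do, Lee, Heath, and Lozano showed that a hybrid array is asymptotically free of beam squint exactly when its number of radio-frequency chains reaches the product of the bandwidth and the delay spread across the aperture. This paper gives a short proof, common to linear and planar arrays, that requires no knowledge of the prolate spheroidal eigenvalues. Necessity and sufficiency follow from a single identity, which also bounds the gain for every number of chains. The same calculation shows that the beamspace architecture meets the threshold on planar arrays, a question those authors left open.

## I. Introduction

An analog beamformer applies the same weights at all frequencies, whereas the response of a large array varies over a wide band. The resulting loss of gain is called beam squint. A hybrid array counters it by digitally combining several analog beams, at the price of one radio-frequency (RF) chain per beam. Do, Lee, Heath, and Lozano [1] proved that the number of chains that is asymptotically necessary and sufficient to remove the loss is

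$$
\frac{\text{bandwidth}\times\text{projected length}}{\text{speed of light}}, \tag{1}
$$

with the aperture projected onto the beam direction. For linear arrays, they also proved that the beamspace architecture of [2] attains this threshold.

Their proof has two layers. For linear arrays, it imports the fact that the time- and band-limiting operator with time-bandwidth product $\alpha$ has $\alpha+O(\log\alpha)$ eigenvalues above any fixed level in $(0,1)$ [3], [4]. For planar arrays, it rotates the aperture, reduces the operator to a weighted one-dimensional one, and uses the min-max theorem to place each eigenvalue between those of two linear arrays. The beamspace result takes a separate argument. The recent near-field analysis in [5] likewise invokes an eigenvalue counting theorem. The count can be replaced by a comparison of the traces of the operator and of its square [6], [7], but the reduction from planar to linear arrays then remains. Two questions arise:

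1. Can the threshold be obtained without first finding how the eigenvalues are distributed?
2. Can one calculation serve linear arrays, planar arrays, and the beamspace architecture?

Both answers are positive. With $K$ chains, the best attainable fraction of the fully digital gain never exceeds

$$
\frac{\text{area whose delay falls in the central } K \text{ symbol periods}}{\text{area of the aperture}}, \tag{2}
$$

and it falls short of (2) by a vanishing amount. The ratio equals one precisely when $K$ is at least (1). This turns the interpretation offered in [1, Sec. IX], one chain per symbol spanning the array, into a proof.

The tools are classical. Sums of eigenvalues are handled with Ky Fan's maximum principle [8]. The upper bound is the argument of Li and Yau for Laplace eigenvalues [9] (see also Berezin [10]), which combines Bessel's inequality, Plancherel's identity, and the bathtub principle [11, Thm. 1.14]. Abreu [12] has recently paired the Ky Fan and bathtub principles for a different concentration operator. The function $q$ below is a continuous analogue of Thomson's spectral window [13], whose leakage was shown in [7] to be logarithmic for prolate sequences. Here it is evaluated for shifted sinc pulses, which also appear in [1, App. C]. The contribution is to apply these tools to functions on the frequency band, where the array geometry enters only through a scalar weight.

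Sec. II recalls the model and states the theorem of [1]. Sec. III proves the bounds around (2), and the theorem is read off from them in Secs. IV-A and V-A. Secs. IV-B and V-B treat the beamspace architecture. Sec. VI covers other apertures and discrete arrays, and Sec. VII concludes.

## II. System Model

The model is that of [1]. Throughout, $I=[-\frac12,\frac12]$, $\operatorname{sinc}t=\frac{\sin\pi t}{\pi t}$, and $|E|$ is the length or area of a set $E$. Eigenvalues are ordered as $\lambda_0\ge\lambda_1\ge\cdots$ and padded with zeros if needed.

### A. Array and Channel Model

A uniform planar array has $N=N_xN_y$ elements on an $L_x\times L_y$ aperture. Once the aperture is rescaled to $I^2$, the elements lie at the cell centers $\boldsymbol r_n$ of an $N_x\times N_y$ grid. Given the bandwidth $W$, the speed of light $c$, and the direction cosines $u_x,u_y$ of a line-of-sight receiver, let

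$$
\boldsymbol\alpha=\begin{bmatrix}\alpha_x\\ \alpha_y\end{bmatrix}=\frac Wc\begin{bmatrix}L_xu_x\\ L_yu_y\end{bmatrix},\qquad \alpha=|\alpha_x|+|\alpha_y|. \tag{3}
$$

The scalar $\alpha$, written $\alpha^{\sf up}$ in [1], is the quantity (1). There is no squint if $\alpha=0$. Otherwise, reflecting and exchanging the axes, we may assume $\alpha_x\ge\alpha_y\ge0$, so that $\alpha_x\ge\alpha/2>0$. A linear array has $N_y=1$ and $\alpha_y=0$.

The delay at position $\boldsymbol r$, measured in symbol periods $1/W$, is $\boldsymbol\alpha^\top\boldsymbol r$. With the fixed carrier phases absorbed into the analog weights, the channel at frequency offset $f\in WI$ is

$$
[\boldsymbol a(f)]_n=e^{-j2\pi (f/W)\boldsymbol\alpha^\top\boldsymbol r_n}. \tag{4}
$$

### B. Signal Model

With $K$ RF chains, the analog stage is a frequency-independent complex $N\times K$ matrix. Let $\boldsymbol P$ be the orthogonal projection onto its column space. The digital stage can select any unit vector in that space at each frequency, so the gain is $\|\boldsymbol P\boldsymbol a(f)\|^2\le N$. Its average over the band is

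$$
g_{\sf avg}=\operatorname{tr}(\boldsymbol P\boldsymbol B),\qquad [\boldsymbol B]_{n,n'}=\operatorname{sinc}\big(\boldsymbol\alpha^\top(\boldsymbol r_n-\boldsymbol r_{n'})\big). \tag{5}
$$

The largest value of $g_{\sf avg}/N$ is therefore $G_N=\frac1N\sum_{\ell<K}\lambda_\ell(\boldsymbol B)$ [14].

### C. Squint-Free Threshold

The theorem of [1] concerns the continuous-aperture version of $G_N$,

$$
G=\sum_{\ell<K}\lambda_\ell(\mathcal B), \tag{6}
$$

where $\mathcal B$ is the operator on $L^2(I^2)$ with kernel $\operatorname{sinc}(\boldsymbol\alpha^\top(\boldsymbol r-\boldsymbol r'))$. In the notation of [1], $\mathcal B=\mathcal B_{\boldsymbol\alpha}/\|\boldsymbol\alpha\|$. For $\alpha_y=0$, the kernel does not involve the second coordinate, and the nonzero eigenvalues are those of the linear-array operator $\mathcal B_\alpha/\alpha$.

The statement is as follows [1, Secs. V-C and VI-D]. *Fix $p>0$ and the ratio $\alpha_y/\alpha_x$, set $K=\lceil p\alpha\rceil$, and let $\alpha\to\infty$. Then*

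$$
G\to1\quad\text{if and only if}\quad p\ge1. \tag{7}
$$

*For linear arrays, moreover,*

$$
G\to\min(p,1). \tag{8}
$$

## III. Bounding the Average Beamforming Gain

Let $J=[-\frac K2,\frac K2]$. The ratio (2) is

$$
F=\big|\{\boldsymbol r\in I^2:\boldsymbol\alpha^\top\boldsymbol r\in J\}\big|. \tag{9}
$$

This section proves that, for every $\boldsymbol\alpha\ne\boldsymbol0$ and every $K\ge1$,

$$
\boxed{\,F-\frac{\epsilon_K}{\alpha_x}\le G\le F\,}\qquad\text{with}\quad \epsilon_K=\frac{2}{\pi^2}(2+\ln K). \tag{10}
$$

### A. From the Aperture to the Delay Axis

For $\boldsymbol r$ uniform on $I^2$, the delay $\boldsymbol\alpha^\top\boldsymbol r$ is a sum of two independent centered uniform variables. Its density,

$$
\rho(t)=\frac1{\alpha_x}\big|\{y\in I:|t-\alpha_yy|\le\alpha_x/2\}\big|, \tag{11}
$$

is even, nonincreasing in $|t|$, and at most $1/\alpha_x$. Also, $F=\int_J\rho$.

On $L^2(I)$, define the unit vectors $e_t(\nu)=e^{-j2\pi\nu t}$, which satisfy $\langle e_s,e_t\rangle=\operatorname{sinc}(t-s)$. The pulse with spectrum $\varphi\in L^2(I)$ is $\hat\varphi(t)=\langle\varphi,e_t\rangle$. Define $\mathcal A:L^2(I)\to L^2(I^2)$ by

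$$
(\mathcal A\varphi)(\boldsymbol r)=\hat\varphi(\boldsymbol\alpha^\top\boldsymbol r).
$$

This operator has the bounded kernel $e^{j2\pi\nu\boldsymbol\alpha^\top\boldsymbol r}$, so it is compact, and integration over $\nu$ gives $\mathcal A\mathcal A^*=\mathcal B$. Hence $\mathcal B$ has the same nonzero eigenvalues as $\mathcal A^*\mathcal A$.

Ky Fan's principle states that the sum of the $K$ largest eigenvalues of a compact positive semidefinite operator $\mathcal T$ is the maximum of $\sum_{\ell<K}\langle\mathcal T\varphi_\ell,\varphi_\ell\rangle$ over orthonormal $\varphi_0,\ldots,\varphi_{K-1}$ (App. A recalls the proof). Taking $\mathcal T=\mathcal A^*\mathcal A$ and using $\|\mathcal A\varphi\|^2=\int\rho|\hat\varphi|^2$, we obtain

$$
G=\max\int_{\mathbb R}\rho\,q,\qquad q(t)=\sum_{\ell<K}|\hat\varphi_\ell(t)|^2, \tag{12}
$$

where the maximum is over orthonormal families in $L^2(I)$.

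### B. One Identity for Both Bounds

For any such family, Bessel's inequality and Plancherel's identity give, respectively,

$$
0\le q(t)\le\|e_t\|^2=1,\qquad\int_{\mathbb R}q=K. \tag{13}
$$

Since $|J|=K$, the mass that $q$ lacks inside $J$ equals the mass that it leaks outside:

$$
\eta:=\int_J(1-q)=\int_{\mathbb R\setminus J}q. \tag{14}
$$

Now write

$$
F-\int_{\mathbb R}\rho\,q=\int_J\rho\,(1-q)-\int_{\mathbb R\setminus J}\rho\,q. \tag{15}
$$

By the monotonicity of $\rho$, the first integral on the right lies between $\rho(K/2)\eta$ and $\eta/\alpha_x$. The second lies between $0$ and $\rho(K/2)\eta$. Therefore

$$
F-\frac{\eta}{\alpha_x}\le\int_{\mathbb R}\rho\,q\le F. \tag{16}
$$

This holds for every family, so $G\le F$. It remains to exhibit one family with small leakage.

### C. Leakage of Sinc Pulses

Take $\varphi_\ell=e_{t_\ell}$ with $t_\ell=\ell-\frac{K-1}2$. These functions are orthonormal because the $t_\ell$ differ by integers, and they yield

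$$
q_0(t)=\sum_{\ell<K}\operatorname{sinc}^2(t-t_\ell). \tag{17}
$$

The distances from the points $t_\ell$ to either end of $J$ are $\frac12,\frac32,\ldots,K-\frac12$. As $\operatorname{sinc}^2t\le(\pi t)^{-2}$, the leakage of $q_0$ satisfies

$$
\eta_0\le2\sum_{\ell<K}\int_{\ell+1/2}^\infty\frac{dt}{\pi^2t^2}=\frac2{\pi^2}\sum_{\ell<K}\frac1{\ell+1/2}\le\epsilon_K. \tag{18}
$$

The last step uses $\frac1{\ell+1/2}\le\int_\ell^{\ell+1}\frac{dt}t$ for $\ell\ge1$, which holds by convexity. Together, (12), (16), and (18) prove (10). ∎

## IV. Linear Arrays

### A. Number of Required RF Chains

For $\alpha_y=0$, we have $\alpha_x=\alpha$ and $F=\min(K/\alpha,1)$, so (10) reads

$$
\min(K,\alpha)-\epsilon_K\le\alpha G\le\min(K,\alpha). \tag{19}
$$

With $K=\lceil p\alpha\rceil$, we have $\epsilon_K=O(\log\alpha)$, and (8) follows.

### B. Beamspace Architecture

For both linear and planar arrays, the beamspace architecture uses the analog beams $\boldsymbol a(f_\ell)$ with $f_\ell=t_\ell W/\alpha$ [1, Secs. V-D and VI-E]. Put

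$$
z=\boldsymbol\alpha^\top\boldsymbol r/\alpha\in I,\qquad s=\alpha f/W\in\alpha I.
$$

On the continuous aperture, the channel (4) is $e_s(z)$, the beams are $e_{t_\ell}(z)$, and $z$ has density $w(z)=\alpha\rho(\alpha z)$. The fraction of the gain lost at $s$ is the squared distance from the channel to the span of the beams,

$$
D(s)=\min_{b_0,\ldots,b_{K-1}}\int_I\Big|e_s(z)-\sum_{\ell<K}b_\ell e_{t_\ell}(z)\Big|^2w(z)\,dz. \tag{20}
$$

The normalized average gain is $G_{\sf bs}=1-\frac1\alpha\int_{\alpha I}D$. It equals $\operatorname{tr}(\mathcal P\mathcal B)$ for the rank-$K$ projection $\mathcal P$ onto the span of the beams, so $G_{\sf bs}\le G$.

For a linear array, $w=1$ on $I$ and the beams are orthonormal. The minimum in (20) is attained at $b_\ell=\operatorname{sinc}(s-t_\ell)$, where

$$
\int_I\Big|e_s(z)-\sum_{\ell<K}\operatorname{sinc}(s-t_\ell)\,e_{t_\ell}(z)\Big|^2dz=1-q_0(s). \tag{21}
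$$

Thus $G_{\sf bs}=\frac1\alpha\int_{\alpha I}q_0=\int\rho\,q_0$, which is the integral already bounded in Sec. III. Both (19) and (8) consequently hold with $G_{\sf bs}$ in place of $G$.

## V. Planar Arrays

### A. Number of Required RF Chains

If $p\ge1$, then $J$ contains every delay and $F=1$. By (10), $1-G\le2\epsilon_K/\alpha\to0$.

If $p<1$, choose $p'\in(p,1)$. The set of $\boldsymbol r\in I^2$ with $\boldsymbol\alpha^\top\boldsymbol r/\alpha>p'/2$ does not change as $\alpha$ grows. It has positive area because it contains a neighborhood in $I^2$ of the corner $(\frac12,\frac12)$. Once $K\le p'\alpha$, this set is excluded from (9), so $G\le F$ stays bounded away from one. This proves (7) and completes the proof of the theorem. ∎

The bounds also determine the gain below the threshold. Integrating (11) gives

$$
F=\begin{cases}K/\alpha_x & K\le\alpha_x-\alpha_y\\[2pt] 1-\dfrac{(\alpha-K)^2}{4\alpha_x\alpha_y} & \alpha_x-\alpha_y<K<\alpha\\[6pt] 1 & K\ge\alpha,\end{cases} \tag{22}
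$$

and $G-F\to0$ for every $p$. For example, if $\alpha_x=\alpha_y$ and $p\le1$, then $G\to1-(1-p)^2$. These limits agree with the Szegő-type distribution law for truncated convolution operators [15], of which $\mathcal A^*\mathcal A$ is an instance.

### B. Beamspace Architecture

On a planar aperture the beams need not be orthogonal, which is why this case was left open in [1, Sec. VI-E]. However, any choice of coefficients bounds (20) from above. Keeping those in (21) and using $w\le\alpha/\alpha_x$, we obtain

$$
D(s)\le\frac{\alpha}{\alpha_x}\big(1-q_0(s)\big).
$$

If $K\ge\alpha$, then $\alpha I\subseteq J$, and (14) and (18) give

$$
1-G_{\sf bs}\le\frac1{\alpha_x}\int_J(1-q_0)\le\frac{\epsilon_K}{\alpha_x}. \tag{23}
$$

Hence $G_{\sf bs}\to1$ for $p\ge1$, while $G_{\sf bs}\le G$ rules this out for $p<1$. The threshold (7) thus holds for the planar beamspace architecture as well.

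## VI. Extensions

The proof above does not depend on either of the following results.

### A. Other Apertures

Replace $I^2$ by any bounded convex planar region of unit area. Fix the direction of $\boldsymbol\alpha$, let $\alpha$ denote the delay spread, and translate the region so that the delays span $\alpha I$. Then $\rho(t)=w(t/\alpha)/\alpha$, where the fixed density $w$ is proportional to a chord length. In particular, $w$ is bounded and is positive in the interior of $I$.

Equations (12)–(14) and (18) are unchanged. For $K\ge\alpha$, they give

$$
1-G\le\int_J\rho\,(1-q_0)\le\|w\|_\infty\,\epsilon_K/\alpha.
$$

For $p<1$, choose $\gamma>0$ such that $E=\{w\ge\gamma\}$ has length exceeding $p$. By (13), every $q$ satisfies

$$
1-\int\rho\,q\ge\frac\gamma\alpha\int_{\alpha E}(1-q)\ge\gamma\Big(|E|-\frac K\alpha\Big), \tag{24}
$$

and the right side tends to $\gamma(|E|-p)>0$. So (7) holds for these apertures too.

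### B. Discrete Arrays

The analysis in [1] lets the element spacing vanish before letting $\alpha$ grow. The first of these limits can be dispensed with. Suppose that $\alpha_x/N_x\le\frac12$ and $\alpha_y/N_y\le\frac12$, as is the case for half-wavelength spacing whenever the bandwidth does not exceed the carrier frequency. App. B shows that, for an absolute constant $C$ and every $K$,

$$
|G_N-G|\le C\Big(\frac1{N_x}+\frac1{N_y}\Big), \tag{25}
$$

with the second term absent if $\alpha_y=0$.

For fixed $\boldsymbol\alpha$, this recovers the convergence $G_N\to G$ as the array becomes dense. If instead $\alpha\to\infty$ with $\alpha_y/\alpha_x$ fixed, the conditions $N_x\ge2\alpha_x$ and $N_y\ge2\alpha_y$ force the bound to vanish. Hence (7) and (8) also hold for $G_N$.

## VII. Conclusion

The threshold of [1] has a direct explanation on the delay axis. Any $K$ orthonormal bandlimited pulses carry total energy $K$ at a density of at most one, so they can cover at most $K$ symbol periods of delay. Sinc pulses cover that many up to a logarithmic leakage. The geometry of the array only determines how the delays are weighted.

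The lower bound in (10) is not claimed to be sharp. In particular, it does not capture the rapid improvement that one or two additional chains bring in the computations of [1, Table I].

## Appendix A

Let $\psi_k$ be orthonormal eigenfunctions of $\mathcal T$ for its nonzero eigenvalues $\lambda_k$. For orthonormal $\varphi_0,\ldots,\varphi_{K-1}$,

$$
\sum_{\ell<K}\langle\mathcal T\varphi_\ell,\varphi_\ell\rangle=\sum_k\lambda_k\beta_k,\qquad\beta_k=\sum_{\ell<K}|\langle\varphi_\ell,\psi_k\rangle|^2.
$$

Bessel's inequality gives $0\le\beta_k\le1$ and $\sum_k\beta_k\le K$, so the sum is at most $\sum_{k<K}\lambda_k$. Equality holds for $\varphi_\ell=\psi_\ell$, with the family completed arbitrarily if the rank of $\mathcal T$ is below $K$.

## Appendix B

Replacing the uniform measure on $I^2$ by the uniform measure on the points $\boldsymbol r_n$, the derivation of (12) gives

$$
G_N=\max\frac1N\sum_nq(\boldsymbol\alpha^\top\boldsymbol r_n)
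$$

over the same functions $q$. It therefore suffices to compare this average with $\int_{I^2}q(\boldsymbol\alpha^\top\boldsymbol r)\,d\boldsymbol r$, uniformly in $q$.

We have $q(t)=\int_{-1}^1Q(\xi)e^{j2\pi\xi t}d\xi$, where the bounded function $Q$ is the sum of the autocorrelations of the $\varphi_\ell$. The function

$$
m(u)=\frac{1-\operatorname{sinc}u}{2j\sin\pi u},\qquad m(0)=0,
$$

is smooth on $(-1,1)$. Its restriction to $I$ has a smooth compactly supported extension. Hence there is a fixed $\kappa\in L^1(\mathbb R)$ with $m(u)=\int\kappa(v)e^{j2\pi uv}dv$ for $u\in I$. For $0<\delta\le\frac12$, set

$$
h(t)=\int\kappa(v)\,q(t+\delta v)\,dv=\int_{-1}^1Q(\xi)\,m(\delta\xi)\,e^{j2\pi\xi t}d\xi.
$$

The first expression and (13) give $|h|\le\|\kappa\|_1$. The second gives

$$
h\big(t+\tfrac\delta2\big)-h\big(t-\tfrac\delta2\big)=q(t)-\int_Iq(t+\delta x)\,dx.
$$

Summed over $M$ points spaced by $\delta$, the left side telescopes. For every $t$, therefore,

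$$
\bigg|\frac1M\sum_{n<M}q\Big(t+\big(n-\tfrac{M-1}2\big)\delta\Big)-\int_Iq(t+M\delta x)\,dx\bigg|\le\frac{2\|\kappa\|_1}M.
$$

Apply this along the first axis with $(M,\delta)=(N_x,\alpha_x/N_x)$ and then, if $\alpha_y>0$, along the second with $(M,\delta)=(N_y,\alpha_y/N_y)$. This yields (25) with $C=2\|\kappa\|_1$.
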